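\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\def\Ai{\mathrm{Ai}}
\def\Bi{\mathrm{Bi}}
\def\bAi{\mathbf{Ai}}
\def\bBi{\mathbf{Bi}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\D{\mathbb D}
\def\cW{\mathcal W}
\def\eps{\varepsilon}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Measures with absolutely continuous and discrete components of power type: Uniform asymptotics and the splitting of the band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain asymptotic formulas, uniform in the whole complex plane, for polynomials orthogonal with respect to a weight on $[-1,1]$ together with point masses accumulating at one or both endpoints. The weight, the nodes and the masses follow power laws with arbitrary, unrelated exponents. Wu, Lin, Xu and Zhao treated one example, the sieved Pollaczek polynomials, in which the two components share a band. We show that this happens exactly when the components have the same exponent at the accumulation point. Otherwise the band splits, leaving a gap of order $\log n$ zero spacings with a Bessel edge and an Airy edge. When the components join smoothly, as in the sieved Pollaczek case, we obtain expansions to all orders. The leading terms are extended to H\"older continuous weights.

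\medskip
\noindent\textbf{Keywords:} Orthogonal polynomials; accumulating mass points; uniform asymptotics; Riemann-Hilbert approach; Airy, Bessel and Kummer functions.

\noindent\textbf{Mathematics Subject Classification 2020:} 41A60, 42C05, 33C45
\end{abstract}

\section{Introduction}

Orthogonal polynomials solve a matrix Riemann-Hilbert problem (RHP) \cite{FIK}, and the steepest descent method of Deift and Zhou \cite{DZ} turns this fact into asymptotic formulas valid throughout the plane. General theorems of this kind are known for absolutely continuous weights \cite{DKMVZ,KMVV}. They are also known for discrete weights \cite{BKMM,BL}, where one starts from an interpolation problem (IP) and the real line decomposes into bands, voids and saturated regions.

Much less is known when both kinds of mass are present. Wu, Lin, Xu and Zhao \cite{WLXZ} carried out the analysis for one family, the sieved Pollaczek polynomials
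\begin{equation}\label{poll}
p_{n+1}+p_{n-1}+\frac{2b}{n+1}\,p_n=2zp_n,\qquad p_{-1}=0,\quad p_0=1,\quad b>0.
\end{equation}
Here the measure has a density on $(-1,1)$ and masses at the points $\sqrt{1+b^2/k^2}$. The main theorem of \cite{WLXZ} gives approximations with errors $O(n^{-1/2})$ in regions covering the plane, and extends the real-line results of Wang and Zhao \cite{WZ}. The zeros fill a single band, which passes through the accumulation point $x=1$.

Other explicit families of Pollaczek type are studied in \cite{ZZ,LW,HW}, and a purely discrete measure with an accumulation point in \cite{WLXZ2}. The general results known to us concern only a part of the plane. Peherstorfer and Yuditskii \cite{PY} prove Szeg\H{o} asymptotics when the mass points satisfy the Blaschke condition, which fails for \eqref{poll}. Yafaev \cite{Ya} treats long-range recurrence coefficients away from $\pm1$. Eichinger, Luki\'c and Woracek \cite{ELW} determine the microscopic limits of the Christoffel-Darboux kernel at a single point.

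The measure of \eqref{poll} is exceptional, because its masses, divided by the spacing of the nodes, continue its density smoothly across $x=1$. There is no such relation in the simple example
\begin{equation}\label{example}
(1-x)^{A}(1+x)^{B}\mathbf 1_{(-1,1)}\,dx+t\sum_{k\ge1}k^{-q}\,\delta_{1+k^{-p}},\qquad A,B>-1,\quad p,t>0,\quad q>1.
\end{equation}
Our purpose is to prove uniform asymptotics for a class of measures that contains \eqref{poll} and the whole range of \eqref{example}. Three things can happen at an accumulation point (Theorem \ref{T1}). If the components match, the polynomials oscillate through it as at an interior point. If only their exponents agree, Kummer functions appear. If the exponents differ, the band splits, and a gap opens on the side of the lighter component. For smoothly matched components we obtain complete expansions (Theorem \ref{T2}). In particular, the error $O(n^{-1/2})$ of \cite{WLXZ} becomes $O(1/n)$ away from $\pm1$, and with correction terms it becomes an arbitrary power of $1/n$ everywhere. Theorem \ref{T3} removes the analyticity of the weight. We do keep an analyticity assumption on the positions of the nodes.

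Several ingredients are borrowed. The Airy, Bessel and Kummer model problems come from \cite{DKMVZ}, \cite{KMVV} and \cite{FMS,DIK}, and the recursion for higher terms follows \cite{DKMVZ,KMVV}. The treatment of the saturated edge is that of \cite{BL,WLXZ}, and our function $D$ generalizes the Gamma function factors of \cite{WW,WLXZ}. Gaps opened by an $n$-dependent jump of the weight are discussed in \cite{CC,CD}; here the measure is fixed. Since several shrinking scales occur at once, we join the parametrices by a partition of unity, in the spirit of the $\bar\partial$ method of McLaughlin and Miller \cite{MM}.

The results are stated in Section \ref{S2}. Section \ref{S3} formulates the problem, Section \ref{S4} deals with the poles, and Section \ref{S5} determines the Mhaskar-Rakhmanov-Saff (MRS) numbers. The parametrices are built in Section \ref{S6}, and the theorems are proved in Section \ref{S7}. Section \ref{S8} contains consequences for the zeros and a comparison with \cite{WLXZ}.

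\section{Main results: Uniform asymptotic approximations}\label{S2}

We write $z=x+iy$ and work in $y\ge0$, with boundary values taken from above and with principal branches. We put $\sigma_1=\sm0110$ and $\sigma_3=\sm100{-1}$. The positive constants $C$ and $\kappa$ do not depend on $n$ or $z$, and may change from line to line.

\subsection{The measures}

Let $\mu$ consist of a positive real analytic weight $W$ on $(-1,1)$ and of masses $w_k>0$ at a bounded set of nodes $x_k\notin[-1,1]$. Let $p_n$ be its orthonormal polynomials. Call a real function of small $t>0$ \emph{sectorial} if it is analytic in some sector $0<|t|<t_0$, $|\arg t|<\theta_0$. Relations as $t\to0$ are meant to hold in this sector. We assume that the endpoint $1$ has one of the following types.

\begin{description}
\item[(J)] There are finitely many nodes in $(1,\infty)$, and $(1-x)^{-\nu}W(x)$ is analytic and positive at $1$ for some $\nu>-1$.
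\item[(P)] There are finitely many nodes in $(1,\infty)$, and $\log W(1-t)$ is sectorial with $\log W(1-t)\sim-2\pi c_0t^{-\rho}$, where $c_0,\rho>0$. We put $\nu=0$.
\item[(M)] The nodes in $(1,\infty)$ are $x_1>x_2>\cdots\to1$, and for large $k$
\[
\gamma(x_k)=k,\qquad w_k=W(x_k)/|\gamma'(x_k)|.
\]
Here $\gamma$ and $W$ are functions on the right of $1$. The three functions $\gamma(1+t)$, $W(1+t)$ and $W(1-t)$ are sectorial, and
\[
\gamma(1+t)\sim c_0t^{-\rho},\qquad W(1\pm t)=c_\pm t^{\nu_\pm}\bigl(1+O(t^\omega)\bigr),
\]
where $c_0,c_\pm,\rho,\omega>0$ and $\nu_\pm>-1$. We put $\nu=\min(\nu_+,\nu_-)$.
\end{description}

We assume the same of the measure $\check\mu$ obtained by the reflection $x\mapsto-x$, and mark its data with a check. The two endpoints may have different types. Local objects are described at the right end only, those at the left end being their mirror images.

An endpoint of type M is called a \emph{junction}. It is \emph{smooth} if $\nu_\pm=0$ and $W$ has the same asymptotic series in powers of $z-1$ in both sectors.

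\subsection{Auxiliary functions}

For type M, fix $X>1$ close to $1$ with $\gamma(X)\in\mathbb Z+\frac12$. For the other types put $X=1$. With $\{\cdot\}$ denoting the fractional part, let
\begin{equation}\label{Ddef}
D(z)=(z-1)^{-\nu/2}(z+1)^{-\check\nu/2}\exp\left(\int_1^X\frac{\frac12-\{\gamma(t)\}}{t-z}\,dt+\int_1^{\check X}\frac{\frac12-\{\check\gamma(t)\}}{t+z}\,dt\right).
\end{equation}
Put $e_\gamma=e^{-2\pi i\gamma}$ in a thin sector around $(1,X)$, use the mirror image on the left, and put $e_\gamma=0$ elsewhere. Define
\[
D_I=\frac D{1-e_\gamma},\qquad Q=-\tfrac12\log\bigl(W|D_I|^2\bigr)\quad\text{on }(-\check X,X)\setminus\{\pm1\}.
\]
The functions $W$ and $Q$ are continued analytically from each interval. Let $\mathcal N$ be the counting measure of the nodes, replaced by $|\gamma'|\,dx$ on $(1,X)$, and likewise on the left.

The right MRS number is $\beta=1$, $1-\delta$ or $1+\delta$ for type J, P or M respectively, and the left one is $\alpha$. If $\nu_+\ne\nu_-$, there is a further number
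\[
\beta_1=1+\varsigma a,\qquad \varsigma=\operatorname{sign}(\nu_+-\nu_-),
\]
and the open interval between $1$ and $\beta_1$ is the \emph{gap}. If there is no gap we put $\beta_1=1$. The \emph{bands} are the intervals that remain of $(\alpha,\beta)$ when the gaps and junctions are removed. The \emph{voids} are the gaps and, for type P, the interval $(\beta,1)$. Set
\[
s=(z-\alpha)^{1/2}(z-\beta)^{1/2},\qquad S=s\Bigl(\frac{z-\alpha_1}{z+1}\Bigr)^{1/2}\Bigl(\frac{z-\beta_1}{z-1}\Bigr)^{1/2},\qquad H(z)=\int\frac{d\tau(t)}{t-z},
\]
where
\begin{equation}\label{tau}
d\tau=-\frac{dQ}{\pi|S|}\ \text{ on the bands},\qquad d\tau=-\frac{d\mathcal N}{S}\ \text{ outside }[\alpha,\beta].
\end{equation}
At a junction without a gap, $dQ$ includes the jump of $Q$. This jump is $\pi\eta$, where $e^{2\pi\eta}=c_-/c_+$. For type J, $\tau$ also has an atom $-n_+/2$ at $1$ (on the left, $+n_-/2$ at $-1$), and $n_+$ replaces $\delta$ as an unknown. The unknowns are determined by
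\begin{equation}\label{MRS}
\int d\tau=0,\qquad -\int t\,d\tau=n+\frac{1+\nu+\check\nu}2,\qquad \int_1^{\beta_1}SH\,dx=Q(\beta_1)-Q(1-\varsigma0),
\end{equation}
with one equation of the last kind for each gap. With the Beta value $\mathrm B=\mathrm B(\rho+\frac12,\frac12)$, put
\begin{equation}\label{scales}
\delta_n=\Bigl(\frac{\sqrt2\,c_0\rho\,\mathrm B}n\Bigr)^{\frac2{2\rho+1}},\qquad \ell=\frac{2\rho+2}{2\rho+1}\,\frac{\sqrt{2\delta_n}}n,\qquad a_n=\frac{|\nu_+-\nu_-|}\pi\,\ell\log\frac1\ell .
\end{equation}
By Lemma \ref{Lmrs}, for large $n$ the system \eqref{MRS} has a solution with $\delta\sim\delta_n$, $a\sim a_n$ and $n_+\sim n$. We fix one. Let $G$ be the primitive of $SH$ that is real for large $x$ and has $\Re G(0)=Q(0)$. Define
\[
F=De^G,\qquad \Phi=D_Ie^G,\qquad \phi=G-Q,
\]
\[
N=s^{-\sigma_3/2}\begin{pmatrix}1&1\\-1&1\end{pmatrix},\qquad Z=\zeta^{-\sigma_3/4}\begin{pmatrix}1&1\\-1&1\end{pmatrix}.
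\]
If there is a gap, then in $|z-1|<\delta/4$ we multiply $N$ on the right by
\begin{equation}\label{L}
L=e^{i\Omega\sigma_3}\varrho^{\sigma_1}e^{-i\Omega\sigma_3},\qquad \varrho=\Bigl(\frac{z-\beta_1}{z-1}\Bigr)^{\varsigma/4},
\end{equation}
where $\Omega$ is the constant value of $\arg\Phi$ on the gap.

\subsection{The approximations}

To each critical point $c$ we attach a disk $\D_c$ of radius $r_c$ and an error size $\eps_c$:
\[
\begin{array}{l|l|l}
c&r_c&\eps_c\\\hline
\beta=1,\text{ type J}&\theta_1&1/n\\
\beta,\text{ type P or M}&\theta_1\delta&1/(n\sqrt\delta),\text{ times $\log n$ if there is a gap}\\
1\text{ and }\beta_1,\text{ junction with a gap}&\theta_1a&1/\log n\\
1,\text{ junction without a gap}&\sqrt{\ell\delta}&n^{-\kappa}\ \text{(any $\kappa$ if the junction is smooth)}
\end{array}
\]
Let $d(z)$ be the distance from $z$ to the set formed by the critical points and $\pm1$. The \emph{lens} of a band or void $\mathcal I$ is the set $x\in\mathcal I$, $|y|<\theta d(x)$. Here $\theta_1$ is any sufficiently small constant, and $\theta$ is small in terms of $\theta_1$. Put
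\[
\hat s(z)=\bigl[(|z-\alpha|+r_\alpha)(|z-\beta|+r_\beta)\bigr]^{1/2},\qquad
E_n(z)=\sum_c\frac{\eps_cr_c}{r_c+|z-c|}\Bigl(1+\frac{\hat s(z)}{\hat s(c)}\Bigr),
\]
the sum being over both ends. Then $E_n\le C\max\eps_c\to0$. Also put
\[
\lambda(z)=\sum_{x_k\notin[\alpha-r_\alpha/4,\,\beta+r_\beta/4]}\frac{\lambda_k}{z-x_k},\qquad \lambda_k=\frac{2\pi}{w_kF'(x_k)^2}.
\]

We use three models, each consisting of a weight $w_*$, a function $\Phi_*$ and a column $\psi$. Write $\bAi=(\Ai,\Ai')^T$ and $\bBi=(\Bi,\Bi')^T$.

\begin{description}
\item[Airy,] at $\beta$ for type P and at the end $\beta_1$ of a gap. With $\xi=\frac23\zeta^{3/2}$,
\[
w_*=1,\qquad\Phi_*=e^{-\xi},\qquad\psi=2\sqrt\pi\,Z^{-1}\bAi(\zeta).
\]
\item[Bessel,] at $1$ for type J and for a junction with a gap. With $\xi=\zeta^{1/2}$,
\[
w_*=|\zeta|^\nu\mathbf 1_{\zeta<0},\qquad\Phi_*=\xi^{-\nu}e^{\xi},\qquad\psi=\sqrt{2\pi}\,\xi^{-\nu}Z^{-1}\bigl(I_\nu(\xi),-\xi I_{\nu+1}(\xi)\bigr)^T.
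\]
\item[Kummer,] at a junction without a gap. With $\xi=-2i\zeta$ and $\varkappa=\frac\nu2-i\eta$,
\begin{gather*}
w_*=|2\zeta|^\nu e^{\mp\pi\eta}\ \ (\pm\zeta>0),\qquad\Phi_*=\xi^{-\varkappa}e^{\xi/2},\qquad\psi=\bigl(f(\zeta),\,i\overline{f(\bar\zeta)}\bigr)^T,\\
f(\zeta)=\frac{\Gamma(1+\bar\varkappa)}{\Gamma(1+\nu)}\,e^{-i\zeta}M(\varkappa,1+\nu,2i\zeta).
\end{gather*}
\end{description}

In the corresponding disk there are a conformal map $\zeta(z)$ with $\zeta(c)=0$ and analytic functions $\cW$ and $\Omega$, all real on the axis and with $\cW>0$ there, such that
\begin{equation}\label{local}
\Phi=\cW^{-1/2}e^{i\Omega}\Phi_*(\zeta),\qquad W=\cW\,w_*(\zeta)\ \text{ along the bands}.
\end{equation}
At a junction these relations hold up to factors $1+O(n^{-\kappa})$, and the functions are given in \eqref{j1}--\eqref{j3}. Elsewhere the relations are exact and $\Omega$ is constant. In the Airy and Bessel cases the band corresponds to $\zeta<0$. If this makes $\zeta$ decreasing, $\psi$ is to be replaced by $\sigma_3\psi$.

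\begin{thm}\label{T1}
As $n\to\infty$, uniformly for $x\ge0$ and $y\ge0$,
\begin{equation}\label{main}
\sqrt{2\pi}\,p_n(z)=\Bigl(1+O(E_n),\ O(E_n/\hat s)\Bigr)N(z)\,v(z),
\end{equation}
where the column $v$ is as follows.
\begin{enumerate}
\item[(i)] Outside the disks and lenses, $v=(F,\lambda F)^T$.
\item[(ii)] In the lens of a band, outside the disks, $v=\bigl(\Phi,\,i/(W\Phi)\bigr)^T$.
\item[(iii)] In the lens of a void, outside the disks, $v=(\Phi,0)^T$.
\item[(iv)] In $\D_\beta$ for type M, with $\xi=\frac23\zeta^{3/2}=\phi-i\pi(\gamma-\frac12)$,
\[
v=2\sqrt\pi\,W^{-1/2}Z^{-1}\sigma_3\bigl(\sin(\pi\gamma)\,\bBi(\zeta)-\cos(\pi\gamma)\,\bAi(\zeta)\bigr).
\]
\item[(v)] In every other disk, $v=\cW^{-1/2}e^{i\Omega\sigma_3}\psi(\zeta)$.
\end{enumerate}
\end{thm}

The other quadrants are obtained by conjugation and by applying the theorem to $\check\mu$.

To state the complete expansion, let $u_j,v_j$ be the coefficients of the Airy expansions \cite[\S9.7]{DLMF}, so that $u_1=\frac5{72}$. For type J take instead Hankel's coefficients $u_j=a_j(\nu)$ and $v_j=a_j(\nu+1)$ \cite[\S10.17]{DLMF}. For $c=\alpha,\beta$, the matrices
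\[
J_{c,j}=(\pm\xi)^{-j}\begin{pmatrix}u_j&0\\0&v_j\end{pmatrix}\begin{pmatrix}0&1/s\\s&0\end{pmatrix}^j\qquad(\text{minus sign for type M})
\]
are meromorphic in $\D_c$. Starting from $R^{(0)}=R_c^{(0)}=(1,0)$, define rows by
\begin{equation}\label{rec}
R^{(k)}-R_c^{(k)}=\sum_{j=1}^kR_c^{(k-j)}J_{c,j},\qquad c=\alpha,\beta,
\end{equation}
where $R^{(k)}$ is the sum of the principal parts of the two right-hand sides. Thus $R_c^{(k)}$ is analytic in $\D_c$.

\begin{thm}\label{T2}
Suppose that every junction is smooth, and put $\eps=\max(\eps_\alpha,\eps_\beta)$. For each $k\ge0$, the row in \eqref{main} may be replaced by
\[
(1-t_k^2)^{-1/2}\sum_{j=0}^kR^{(j)}+\Bigl(O(\eps^kE_n),\ O(\eps^kE_n/\hat s)\Bigr),\qquad t_k=\lim_{z\to\infty}z\sum_{j=0}^kR_2^{(j)}(z),
\]
with $R_\beta^{(j)}$ in place of $R^{(j)}$ when $z\in\D_\beta$.
\end{thm}

Finally, let $\varphi>0$ be H\"older continuous on $\operatorname{supp}\mu$, with exponent $\omega_1\in(\max(0,-\nu,-\check\nu),1)$. Extend $\log\varphi$ to a compactly supported H\"older function on $\mathbb R$ that is constant for $|x-x_k|\le d_k/3$, where $d_k$ is the distance from $x_k$ to the rest of the support. Extend it to $\mathbb C$ by an even mollification on the scale $|y|$, cut off for large $|y|$. Put
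\[
u=\chi_n\log\bigl(D_\varphi\sqrt\varphi\,\bigr),\qquad D_\varphi(z)=\exp\left(\frac{\sqrt{z^2-1}}{2\pi}\int_{-1}^1\frac{\log\varphi(t)}{\sqrt{1-t^2}}\,\frac{dt}{t-z}\right),
\]
where $\sqrt{z^2-1}\sim z$. The radial cutoff $\chi_n$ vanishes within distance $r_*$ of $\pm1$ and equals $1$ beyond distance $2r_*$, and $r_*$ is a fixed small power of $1/n$. Let $\tilde s$ be defined as $\hat s$ is, but with $1/|\zeta'(c)|$ in place of $r_c$.

\begin{thm}\label{T3}
The orthonormal polynomials of $\varphi\,d\mu$ satisfy, uniformly for $x\ge0$ and $y\ge0$,
\[
\sqrt{2\pi}\,p_n(z;\varphi\,d\mu)=\varphi^{-1/2}\Bigl(1+O(E_n+n^{-\kappa}),\ O\bigl((E_n+n^{-\kappa})/\tilde s\bigr)\Bigr)Ne^{u\sigma_3}v .
\]
\end{thm}

\section{RHP and IP for the mixed measure}\label{S3}

Write $T^+(t)=\sm1t01$ and $T^-(t)=\sm10t1$. We need only the first row of the solution of the mixed problem in \cite{WLXZ}, which we normalize as
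\[
Y=\sqrt{2\pi}\left(p_n,\ \frac1{2\pi}\int\frac{p_n(t)\,d\mu(t)}{z-t}\right).
\]
Let $m=\frac1{2\pi}\int\frac{d\mu(t)}{z-t}$. The jump and residue conditions say together that $YT^+(-m)$ is a real entire function. If $k_n$ is the leading coefficient of $\sqrt{2\pi}\,p_n$, orthogonality gives
\begin{equation}\label{Yinf}
Y_1\sim k_nz^n,\qquad Y_2\sim k_n^{-1}z^{-n-1},\qquad z\to\infty .
\end{equation}

Let $V$ be an open set symmetric about $\mathbb R$. A matrix $P$, analytic in the upper half of $V$ with $\det P=2$, is called \emph{admissible} if $PT^+(-m)$ continues analytically to $V$ and is real on $V\cap\mathbb R$. Then $YP^{-1}$ is analytic in $V$, and so is the quotient of two admissible matrices.

Suppose that the measure in $V$ has an analytic density $w$, apart from an integrable power singularity at a point $c$. Since $\Im m=-w/2$, the reflection principle shows that $P=(P^{(1)},P^{(2)})$ is admissible provided
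\begin{equation}\label{crit}
P^{(1)}\text{ is analytic and real},\qquad \Im P^{(2)}=-\tfrac12wP^{(1)},\qquad P^{(2)}=o(1/|z-c|).
\end{equation}

The following lemma carries estimates up to the real axis.

\begin{lem}\label{Lmax}
Let $g$ be analytic in $|z-x_0|\le2r$, with $x_0$ real, and let $|g|\le K(r/|y|)^j$ there. Then $|g|\le C_jK$ in $|z-x_0|\le r$.
\end{lem}

\begin{proof}
Apply the maximum principle to $((z-x_0)^2-4r^2)^jg$. On the boundary, $|(z-x_0)^2-4r^2|=4r|y|$.
\end{proof}

\section{Removing the poles}\label{S4}

Let $1$ be a junction. By Cauchy's estimates the relations in (M) may be differentiated in a smaller sector, and there $-\Im\gamma(z)\asymp y|\gamma'(x)|$. Put
\[
m_d=-\frac{iWe_\gamma}{1-e_\gamma},\qquad\text{so that}\qquad-\frac i2W+m_d=-\frac12W\cot\pi\gamma\quad\text{along }(1,X).
\]
The right-hand side is real and has the same residues $w_k/2\pi$ as $m$. Hence, away from the junction, \emph{if $P$ is admissible for $W\,dx$, then $PT^+(m_d)$ is admissible for $\mu$.}

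\begin{lem}\label{LD}
The function $D_I$ is positive on $(1,X)$ and analytic across it. The function $\log[(z-1)^{\nu/2}D_I]$ has a real asymptotic series in powers of $z-1$, valid in the upper half-plane and in both sectors.
\end{lem}

\begin{proof}
On the axis,
\[
2\pi i\bigl(\tfrac12-\{\gamma\}\bigr)=\log(1-e^{-2\pi i\gamma})-\log(1-e^{2\pi i\gamma}).
\]
In \eqref{Ddef}, move the integral of the first term to a path from $1$ to $X$ that leaves $1$ along a ray in the upper half of the sector. Move the second to the conjugate path. This is legitimate at $1$, because the logarithms are bounded on the vertical segments issuing from the points where $\gamma\in\mathbb Z+\frac12$. For $z$ between the axis and the upper path, the residue is $\log(1-e_\gamma)$. The sum of the two remaining integrals is real on the axis, and their densities vanish to infinite order at $1$. Expanding the Cauchy kernel gives the series, and varying the ray covers all directions.
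\end{proof}

Consequently $Q(1\pm t)$ are sectorial and, for $\omega\le1$,
\begin{equation}\label{Q}
Q(1\pm t)=-\tfrac12(\nu_\pm-\nu)\log t-\tfrac12\log c_\pm+\text{const}+O(t^\omega),
\end{equation}
with the same constant on both sides. For type P we have $Q(1-t)\sim\pi c_0t^{-\rho}$, and for type J the function $Q$ is analytic at $1$.

\begin{lem}\label{Lsum}
Let $\chi$ be real, smooth, supported in $(-3,3)$ and equal to $1$ on $[-2,2]$. As $r\to0$, uniformly for $r/2\le|z-1|\le r$,
\[
\frac1{2\pi}\int_{t>1}\chi\Bigl(\frac{t-1}r\Bigr)\frac{d\mu(t)-W(t)\,dt}{z-t}=m_d(z)+O(r^\infty).
\]
\end{lem}

\begin{proof}
Define $g$ by $g(\gamma(t))=\chi(\frac{t-1}r)W(t)/(|\gamma'(t)|(z-t))$. The integral equals $\sum_kg(k)-\int g$. By the Euler-Maclaurin formula it is at most
\[
C_j\int|g^{(j)}|\le C_j\,r^{\nu_++j\rho}(r/y)^{j+1}
\]
for each $j\ge1$. The same bound holds for $m_d$, since $|m_d|\le C_j|W||\Im\gamma|^{-j}$. The left-hand side minus $m_d$ is real and analytic on the axis, so Lemma \ref{Lmax} applies.
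\end{proof}

\section{MRS numbers and auxiliary functions}\label{S5}

Put $h=H-Q'/S$ and, along $(1,X)$, put $\tilde h=h-i\pi\gamma'/S$. Thus $\phi'=Sh$, and $\xi'=S\tilde h$ for the function $\xi$ of Theorem \ref{T1}(iv).

We have $S=i|S|$ on the bands, while $S$ is real elsewhere on the axis. By \eqref{tau} and Plemelj's formula, $h$ is real on the bands and voids, and $\tilde h$ is real on both sides of a point $\beta$ of type M. So these functions continue analytically across those intervals. The singularities of $h$ at Airy points, and of $\tilde h$ at $\beta$, are $O(|z-c|^{-1/2})$ and hence removable. For type J, $h$ has a simple pole at $1$. Define
\[
I(u)=\int_1^\infty\frac{t^{-\rho-1}}{t-u}\,\frac{dt}{\sqrt{t-1}},\qquad \tilde I(u)=\int_1^\infty\frac{u^{-\rho-1}-t^{-\rho-1}}{t-u}\,\frac{dt}{\sqrt{t-1}} .
\]
The integrands show that $I>0$ for $u<1$ and $\tilde I>0$ for $u>0$.

\begin{lem}\label{Lmrs}
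For large $n$, \eqref{MRS} has a solution with $\delta\sim\delta_n$, $a\sim a_n$ and $n_+\sim n$. The following hold uniformly in thin neighborhoods $|y|\le|x^2-1|/C$ of the intervals named.
\begin{enumerate}
\item[(a)] Suppose that $|z-1|/\delta\to\infty$, and likewise at the left end. Then $h\sim n/(z^2-1)$ along $(-1,1)$, and $\tilde h\sim n/(z^2-1)$ along $(1,\frac{1+X}2)$. For type J, the first relation holds in a fixed punctured neighborhood of $1$.
\item[(b)] Locally uniformly in $u$, we have for type M
\[
h(1+\delta u)\sim-\frac{nI(u)}{2\mathrm B\delta}\quad(0\ne u<1),\qquad \tilde h(1+\delta u)\sim\frac{n\tilde I(u)}{2\mathrm B\delta}\quad(u>0),
\]
and for type P, $h(1-\delta u)\sim-n\tilde I(u)/(2\mathrm B\delta)$ for $u>0$.
\item[(c)] For type M and $r_1/8\le|z-1|=o(\delta)$,
\[
\phi'(z)\sim-\frac i\ell\Bigl(\frac{z-\beta_1}{z-1}\Bigr)^{1/2}.
\]
The same relation holds for $G'$ on the whole half-circle $|z-1|=2r_1$.
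\end{enumerate}
\end{lem}

\begin{proof}
First let the unknowns range over the box in which $\delta/\delta_n$ (or $n_+/n$), $a/a_n$ and their mirror images lie in $[\frac12,2]$. Write $\tau=\tau_++\tau_-+\tau_0$. Here $\tau_+$ is the atom for type J, the part on $(1-t_0,\beta)$ for type P with $t_0$ small, and the part on $(\beta,X)$ for type M. It is negative, and its left counterpart $\tau_-$ is positive. In all cases put $n_\pm=2\|\tau_\pm\|$.

For types P and M, substitute $x=1\mp\delta t$. Dominated convergence gives
\begin{equation}\label{tv}
n_+\sim n\Bigl(\frac{\delta}{\delta_n}\Bigr)^{-\rho-1/2},\qquad -\frac{2\,d\tau_+}{n_+}\to\frac{t^{-\rho-1}\,dt}{\mathrm B\sqrt{t-1}}\quad\text{in total variation}.
\end{equation}
By \eqref{Q}, a junction contributes $O(\delta^{-1/2}\log n)$ to $\|\tau_0\|$, and the rest contributes $O(1)$. So $\|\tau_0\|=o(n)$. The first two equations of \eqref{MRS} prescribe $\int(t\pm1)\,d\tau$, and therefore read $n_\pm/n=1+o(1)$.

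Consider the gap equation. We have $I(0)/\mathrm B=(2\rho+1)/(2\rho+2)$, and the integral of $|(t-\beta_1)/(t-1)|^{1/2}$ over the gap is $\pi a/2$. Hence $\tau_+$ contributes
\[
\frac{\pi a}{2\ell}\Bigl(\frac\delta{\delta_n}\Bigr)^{-\rho-1}(1+o(1))
\]
to the left-hand side. The part of $\tau_-+\tau_0$ in $|x-1|\ge\delta/2$ contributes $o(a/\ell)$. For the remaining part we use the identity
\[
\int_{\rm gap}\Bigl|\frac{t-\beta_1}{t-1}\Bigr|^{1/2}\frac{dt}{|x-t|}=\pi\Bigl|1-\Bigl(\frac{x-\beta_1}{x-1}\Bigr)^{1/2}\Bigr| ,
\]
valid for $x$ outside the gap. It bounds the contribution by $C\int|1-(\frac{x-1}{x-\beta_1})^{1/2}|\,|dQ|$, which is $O(1)$ by \eqref{Q}. The right-hand side of the gap equation is $\sim\frac12|\nu_+-\nu_-|\log(1/\ell)$. So this equation reads $(a/a_n)(\delta/\delta_n)^{-\rho-1}=1+o(1)$.

In the logarithms of the normalized unknowns, the system is thus an invertible linear map plus a uniformly small continuous one. Brouwer's theorem gives a solution, and it tends to the center of the box.

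We prove (a)--(c) in disks of radius $r\asymp|x_0-1|$ about real points $x_0\ge0$. By Lemma \ref{Lmax}, we may lose a factor $r/|y|$ in each error term.

In (a), all but $o(n)$ of the mass of $\tau_+$ lies within $o(r)$ of $1$, and $\tau_-$ concentrates at $-1$. Moreover $\|\tau_0\|=o(n)$, while $Q'/S$ and $\gamma'/S$ are $O(r^{-\rho-3/2})=o(n/r)$. For type J, $Q'/S=O(r^{-1/2})$.

In (b), we use \eqref{tv} and $\int_1^\infty(t-u)^{-1}(t-1)^{-1/2}dt=\pi(1-u)^{-1/2}$. The measures $\tau_-$ and $\tau_0$ are negligible, and so is $Q'/S$ for type M.

In (c), $\tau_+$ contributes $-(1+o(1))nI(0)/(2\mathrm B\delta)$ to $H$. Since $r_1/\ell\to\infty$, we get from \eqref{Q}
\[
\int\frac{|d\tau_0(t)|}{r+|t-1|}\le\frac C{r_1\sqrt\delta}+o(n/\delta)=o(n/\delta).
\]
The term $Q'/S$ obeys the same bound, up to the factor $r/|y|$. Away from the axis these estimates apply directly to $H$.
\end{proof}

\begin{lem}\label{LF}
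On the bands, $\Re\phi=0$ and $W|\Phi|^2=1$. On each void, $\arg\Phi$ is constant. On $(\beta,X)$, for type M, $\Im G=\pi(\gamma-\frac12)$. The function $s^{-1/2}F$ is analytic in $\mathbb C\setminus[\alpha,\beta]$ and real on the axis there. Its zeros are simple and are the nodes in this domain. Finally, $F\sim F_\infty z^{n+1/2}$ at infinity, with $F_\infty>0$.
\end{lem}

\begin{proof}
Plemelj's formula gives $\Re G'=Q'$ on the bands, $\Im G'=0$ on the voids, and $d\Im G=-\pi\,d\mathcal N$ outside $[\alpha,\beta]$. Take $\omega<\frac12$. For fixed $n$, \eqref{Q} and Lemma \ref{Lmax} give at a junction
\[
G'=\frac{i\eta}{z-1}+O(|z-1|^{\omega-1}),
\]
the pole being absent if there is a gap. So $\Re G-Q$ has no jump at a junction without a gap. By \eqref{MRS} it also takes the same value on both sides of a gap. Hence it vanishes on all the bands.

Since $\mathcal N((X,\infty))=\gamma(X)-\frac12$, we get the stated value of $\Im G$. By \eqref{Ddef}, $\arg F=\pi\,\#\{k:x_k>x\}$ for all $x>\beta$. The first two equations of \eqref{MRS} give the behavior at infinity, and hence $\arg F\in\pi(\mathbb Z+\frac12)$ for $x<\alpha$. The zeros come from the factor $1-e_\gamma$ and from the atoms of $\mathcal N$.
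\end{proof}

\section{Nonlinear steepest descent analysis}\label{S6}

We cover the plane by the following patches $V_j$:
\begin{itemize}
\item the disks $\D_c$;
\item the lenses of doubled angle, with the closed disks $\frac12\D_c$ removed;
\item the outer patch $V_0$, the complement of the closed lenses and the closed disks $\frac12\D_c$.
\end{itemize}
Only the endpoints of type P remain uncovered. If there is a gap, each patch is further split into its parts in $|z-1|<\delta/4$ and in $|z-1|>\delta/8$, and the factor $L$ is used in the first part only. A junction disk is subdivided in Section \ref{Sj}.

In each patch we construct an admissible $P_j$. For a row $R$ put $\|R\|_z=|R_1|+\hat s(z)|R_2|$, and give matrices the corresponding operator norm. Outside the disks $\frac12\D_c$ we have $\|NAN^{-1}\|_z\le C|A|$.

It suffices to work in $x\ge0$. Indeed, the map $P(z)\mapsto(-1)^n\sigma_3\overline{P(-\bar z)}\sigma_3$ takes admissible matrices for $\check\mu$ to admissible matrices for $\mu$, and it preserves the form of the outer and band parametrices below.

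\subsection{The function $\phi$}

Put $\Lambda=n\sqrt\delta$, or $\Lambda=n$ for type J. For types P and M we have $\Lambda\asymp\delta^{-\rho}\asymp\delta/\ell$, a positive power of $n$. Consider the bands and voids outside the disks $\frac14\D_c$. By Lemma \ref{Lmrs}, $h<0$ there, and
\begin{equation}\label{size}
d|\phi'|\asymp\frac d\ell\ \ \Bigl(\text{M},\ |x-1|\le\frac\delta2\Bigr),\qquad d|\phi'|\asymp(1-x)^{-\rho}\ \ (\text{P},\ x>\beta),\qquad d|\phi'|\ge\frac\Lambda C\ \ \text{otherwise}.
\end{equation}
Close to an endpoint of type P we have used that $Q'$ dominates $G'=O(\Lambda/\delta)$. The same lemma and Cauchy's estimates give $|\phi''(z)|\le C|\phi'(x)|/d(x)$ in the lenses.

On a band, $\partial_y\Re\phi=|\phi'|$. On a void, $\Re\phi$ decreases from $0$ as one leaves the Airy point. On a band in $(1,\beta)$,
\[
\pi|\gamma'|-|\phi'|=|S|\tilde h\ge|\gamma'|/C;
\]
this follows from (b), and for $x-1=o(\delta)$ from (c), because then $|\gamma'|\ell\to\infty$. Hence, for small $\theta$,
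\begin{equation}\label{ineq}
|e^{-2\phi}|\le e^{-y|\phi'(x)|},\qquad |e^{2\phi}|\le e^{-d(x)|\phi'(x)|/C},\qquad |e^{2\phi}e_\gamma|\le e^{-y|\gamma'(x)|/C},
\end{equation}
respectively in the band lenses, in the void lenses, and in the lenses over $(1,\beta)$. Note that $|W\Phi^2|=|e^{2\phi}|$.

We also have
\begin{equation}\label{lam}
\sum|\lambda_k|=O(n^{-\infty}).
\end{equation}
Indeed, $F=2W^{-1/2}e^\xi\sin\pi\gamma$ on $(\beta,X)$, so that $\lambda_k=e^{-2\xi(x_k)}/(2\pi|\gamma'(x_k)|)$. By Lemma \ref{Lmrs}, $\xi\ge\Lambda/C$ on $(\beta+r_\beta/4,\frac{1+X}2)$. Finitely many nodes remain. The proof of Lemma \ref{Lmrs}(a) shows that $F'/F$, with its poles subtracted, is $\sim n/\sqrt{z^2-1}$ on compact sets off $[-1,1]$ and near $0$. Integrating from $0$ gives $|F'(x_k)|\ge e^{n/C}$ at these nodes.

\subsection{Parametrices for the outside region and the lenses}

On the bands,
\begin{equation}\label{Nband}
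\overline N=iN\sigma_1 .
\end{equation}
The factor $L$ preserves this relation, since $\varrho$ is real there. On a gap $\bar\varrho=-i\varrho$, and it follows that $Ne^{i\Omega\sigma_3}$ is real there. For $x>\beta$, $N$ is real. Define
\begin{equation}\label{Pout}
P=\begin{cases}
NT^-(\lambda)F^{\sigma_3}&\text{in the outer patch},\\
N\Phi^{\sigma_3}T^-(i/W)\,T^+(m_d)&\text{in a band lens},\\
N\Phi^{\sigma_3}T^+(-iW/2)\,T^+(m_d)&\text{in a void lens}.
\end{cases}
\end{equation}
The first matrix is real on the axis, its first column is analytic, and the residue of its second column at $x_k$ is $w_k/2\pi$ times the first column. So it is admissible. The other two are admissible by Lemma \ref{LF}, \eqref{Nband}, \eqref{crit} and Section \ref{S4}.

Where a lens meets the outer patch, $y\asymp d$. There \eqref{size}--\eqref{lam} and $F=(1-e_\gamma)\Phi$ give
\begin{equation}\label{m1}
\|P_jP_k^{-1}-I\|_z\le d(z)\,O(n^{-\infty})+Ce^{-d(z)/(C\ell)},
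\end{equation}
the last term being needed only near a gap. Dropping the factor $L$ in $\delta/8<|z-1|<\delta/4$ costs $O(a/\delta)=O(\eps_\beta)$.

\subsection{Local parametrices at the edges}

For $\Im\zeta>0$ let $\Psi=(\psi,\psi_2)$, where in the Airy, Bessel and Kummer cases respectively
\begin{gather*}
\psi_2=\sqrt\pi\,Z^{-1}(\bBi-i\bAi),\qquad \psi_2=\sqrt{2/\pi}\,\xi^\nu Z^{-1}\bigl(K_\nu(\xi),\xi K_{\nu+1}(\xi)\bigr)^T,\\
\psi_2=\xi^\nu e^{-\xi/2}\Bigl(i\frac{\Gamma(1+\bar\varkappa)}{\Gamma(\varkappa)}U(1+\bar\varkappa,1+\nu,\xi),\ U(\bar\varkappa,1+\nu,\xi)\Bigr)^T .
\end{gather*}
For decreasing $\zeta$ we use $\sigma_3\overline{\Psi(\bar\zeta)}\sigma_3$ instead.

\begin{lem}\label{Lmodel}
We have $\det\Psi=1$. As $\zeta\to\infty$ in a quadrant adjacent to a band,
\begin{equation}\label{Psi}
\Psi=\bigl(I+O(1/\xi)\bigr)\Phi_*^{\sigma_3}T^-(i/w_*),
\end{equation}
with $w_*$ continued from that band. In closed sectors avoiding the bands, this holds without the last factor. For $\varkappa=0$, \eqref{Psi} has no error term. Moreover,
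\[
P_*=Ne^{i\Omega\sigma_3}\Psi(\zeta)\,\cW^{-\sigma_3/2}
\]
is admissible in $\D_c$ for the weight $W_*=\cW\,w_*(\zeta)$.
\end{lem}

\begin{proof}
On the bands,
\begin{equation}\label{conn}
w_*\psi=\sigma_1\overline{\psi_2}+i\psi_2 .
\end{equation}
In the Airy case this follows from $\overline Z=iZ\sigma_1$. In the Bessel case one also uses $\Im[(it)^\nu K_\nu(it)]=-\frac\pi2t^\nu J_\nu(t)$. In the Kummer case it is the connection formula \cite[(13.2.41)]{DLMF}, applied to $M(1+\bar\varkappa,1+\nu,\xi)=e^\xi M(\varkappa,1+\nu,-\xi)$.

The standard expansions \cite[\S\S9.7, 10.40, 13.7]{DLMF} give $\Phi_*\psi_2=(0,1)^T+O(1/\xi)$ in the upper half-plane and up to an angle $\pi/2$ beyond each band. With \eqref{conn} this proves \eqref{Psi}. In the remaining quadrant we use the expansions of $\Ai$ and $I_\nu$.

In the first two cases, $Ne^{i\Omega\sigma_3}Z^{-1}$ is real on both sides of $c$ and is $O(|z-c|^{-1/2})$, so it is analytic. In the third case, $N$ continues analytically through $1$. Now \eqref{crit} follows from \eqref{Nband} and \eqref{conn} on the bands, and from the definitions on the other side. The growth condition holds because $\nu>-1$. The case of decreasing $\zeta$ is the mirror image. Finally, the same argument shows that $\det\Psi$ is entire, and it tends to $1$.
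\end{proof}

At an Airy point put $\xi=-\int_c^zSh$ and $\cW=W$. For type J put $\xi=\int_1^zSh$ and $\cW=W/(-\zeta)^\nu$. By Lemma \ref{Lmrs}, $\zeta$ is conformal for small $\theta_1$, and $|\xi|\asymp1/\eps_c$ on $\D_c\setminus\frac12\D_c$. By Lemma \ref{LF}, \eqref{local} holds with a constant $\Omega$. We take $P_c=P_*T^+(m_d)$. Then \eqref{Psi}, \eqref{ineq} and \eqref{lam} show that on the overlaps
\begin{equation}\label{m2}
\|P_cP_j^{-1}-I\|_z\le C\eps_c .
\end{equation}
Where $\D_{\beta_1}$ meets the outer patch, we have used $e^{2\phi}=O(n^C)$ and $e_\gamma=O(n^{-\infty})$.

It remains to treat $\beta$ for type M. Here $\xi=\int_\beta^zS\tilde h$, and again $\zeta$ is conformal. Put $\mathbf a=2\sqrt\pi\,\bAi$ and $\mathbf g_\pm=\sqrt\pi(\bBi\pm i\bAi)$. Since $\mathbf g_+=\mathbf g_-+i\mathbf a$ and $\Phi=-iW^{-1/2}e^{\xi+i\pi\gamma}$, the following two expressions agree:
\begin{align}
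P_\beta&=NZ^{-1}\sigma_3\,(\mathbf g_-,-i\mathbf g_+)\,e^{-\xi\sigma_3}\,\Phi^{\sigma_3}T^-(i/W)T^+(m_d)\label{sat1}\\
&=NZ^{-1}\sigma_3\,(\mathbf g_-,\mathbf a)\,e^{-\xi\sigma_3}\,T^-\Bigl(\frac{ie^{-2\phi}}{1-e_\gamma}\Bigr)F^{\sigma_3}.\label{sat2}
\end{align}
The matrix $NZ^{-1}\sigma_3$ is analytic and real. Between it and $T^+(m_d)$, \eqref{sat1} has the columns
\[
2\sqrt\pi\,W^{-1/2}\bigl(\sin(\pi\gamma)\bBi-\cos(\pi\gamma)\bAi\bigr),\qquad W^{1/2}e^{-i\pi\gamma}\mathbf g_+ ,
\]
which satisfy \eqref{crit} for $W\,dx$. So $P_\beta$ is admissible.

On the annulus we use \eqref{sat1} in the band lens and \eqref{sat2} in the outer patch. In both cases the factors from $Z^{-1}$ to $e^{-\xi\sigma_3}$ multiply to $I+O(1/\xi)$. In the outer patch,
\[
\Re\phi=\Re\xi-\pi\Im\gamma\ge\Re\xi(x)+\Lambda y/(C\delta)\ge\Lambda/C,
\]
because $|\xi'|\le C\sqrt{\theta_1}\,|\gamma'|$ with $C$ independent of $\theta_1$. So the triangular factors in \eqref{sat2} and in the outer parametrix are $I+O(n^{-\infty})$, except in the circles of radius $1/(4|\gamma'(x_k)|)$ about the nodes. The quotient of the two parametrices is analytic, so the maximum principle covers these circles. Hence \eqref{m2} holds here too.

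\subsection{Local parametrix at a junction}\label{Sj}

We take $\omega<\frac12$, and $\omega\le|\nu_+-\nu_-|$ if there is a gap. At a smooth junction we instead take $\omega$ as large as we please.

\emph{No gap.} By (M) and Lemma \ref{LD}, there are real polynomials $W_0$ and $Q_0$ such that, for $\pm(x-1)>0$ and in the two sectors,
\[
W=|x-1|^\nu e^{W_0\mp\pi\eta}\bigl(1+O(|x-1|^\omega)\bigr),\qquad q:=Q-Q_0\mp\tfrac12\pi\eta=O(|x-1|^\omega).
\]
Put
\[
G_1(z)=\frac1{\pi i}\int_{|t-1|<4r_1}\frac{q(t)\,dt}{t-z}.
\]
Then $\Re G_1=q$ on the axis. After rescaling, Privalov's theorem gives $G_1=O(r_1^\omega)$ in $2\D_1$, and $G_1'=O(r_1^{\omega-1})$ on its boundary. By reflection,
\begin{equation}\label{j1}
G-G_1-Q_0-i\eta\log(-i(z-1))=i\Omega_0-i\zeta(z),
\end{equation}
where $\Omega_0\in\mathbb R$, and $\zeta$ is analytic and real with $\zeta(1)=0$. Lemma \ref{Lmrs}(c) and the maximum principle give $\zeta'\sim1/\ell$ in $2\D_1$. We set
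\begin{equation}\label{j2}
\cW=e^{W_0}\Bigl(\frac{z-1}{2\zeta}\Bigr)^\nu,\qquad \Omega=\Omega_0-\frac{\pi\nu}4+\eta\log\frac{z-1}{2\zeta}.
\end{equation}

\emph{Gap.} Put $q=Q-Q(1-\varsigma0)$ on the band that ends at $1$, and
\[
G_1(z)=\frac1{\pi i}\int_{t^2<4r_1}\frac{q(1-\varsigma t^2)\,dt}{t-\sqrt{\varsigma(1-z)}},
\]
with the root taken in the upper half-plane. Then $\Re G_1=q$ on the band, $G_1$ is real on the gap, and the same bounds hold. We set
\begin{equation}\label{j3}
\zeta^{1/2}=G-G(1)-G_1,\qquad \cW=c_{-\varsigma}\Bigl(\frac{\varsigma(z-1)}\zeta\Bigr)^\nu,
\end{equation}
with $\Omega$ as in \eqref{L}. The expression for $\zeta^{1/2}$ is imaginary on the band and real on the gap, so it is $\sqrt{\varsigma(z-1)}$ times a real analytic function. By the maximum principle, its derivative satisfies the relation in Lemma \ref{Lmrs}(c) throughout $2\D_1$. So $\zeta$ is conformal, $|\zeta'|\asymp a/\ell^2$, and $|\xi|\asymp\log n$ on the annulus.

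In both cases, Lemma \ref{LD} now gives
\begin{equation}\label{approx}
\Phi=\cW^{-1/2}e^{i\Omega}\Phi_*(\zeta)\bigl(1+O(r_1^\omega)\bigr)\ \text{ in }\D_1,\qquad W=W_*\bigl(1+O(|z-1|^\omega)\bigr)\ \text{ along the bands}.
\end{equation}

The matrix $P_*$ is admissible for $W_*\,dx$, and we must correct it to suit $\mu$. Put $r_0=1/|\zeta'(1)|$. Cover $\D_1$ by the disk $|z-1|<r_0$, and by the parts of $r_0/2<|z-1|<r_1$ that lie in the doubled lenses or outside the lenses. In these patches use
\[
P=P_*\cdot\begin{cases}
T^+(m_1)&\text{in }|z-1|<r_0,\\
(W_*/W)^{\sigma_3/2}\,T^+(m_d)&\text{in a band lens},\\
T^+(-iW/2+m_d)&\text{in the lens of the gap},\\
I&\text{outside the lenses},
\end{cases}
\]
where, with $\chi$ as in Lemma \ref{Lsum},
\[
m_1=\frac1{2\pi}\int\chi\Bigl(\frac{t-1}{r_0}\Bigr)\frac{d\mu(t)-W_*(t)\,dt}{z-t}.
\]
All four matrices are admissible for $\mu$.

For $|z-1|\ge r_0/2$ we have $P_*=NA\Phi^{\sigma_3}$ with $A^{\pm1}=O(1)$. Also $L^{\pm1}=O(\sqrt{\log n})$ there. So the quotients of these four matrices are controlled by the following scalar estimates.
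\begin{itemize}
\item By \eqref{approx}, $W_*/W=1+O(r_1^\omega)$ in the band lenses.
\item If $y\asymp|z-1|$, then $\Phi^2m_d=O(n^{-\infty})$, because $|W\Phi^2|\le n^Ce^{Cy/\ell}$ and $|\gamma'|\ell\ge n^\kappa$.
\item In the lens of the gap, $|W\Phi^2|\le Ca^{|\nu_+-\nu_-|}e^{2\Re\xi}$, and $|\xi|\le C\sqrt{\theta_1}\log n$ with $C$ independent of $\theta_1$. So $W\Phi^2=O(n^{-\kappa})$ for small $\theta_1$.
\item For $r_0/2<|z-1|<r_0$ we have $|\cW\Phi^2|\asymp1$ and $m_1-m_d=O(r_0^\omega|\cW|)$. Indeed, Lemma \ref{Lsum} accounts for $d\mu-W\,dt$. The rest, $\chi\,(W-W_*)\,dt$, has variation $O(r_0^{1+\omega}|\cW|)$. Its transform plus $\frac i2(W-W_*)$ is analytic across the axis, so Lemma \ref{Lmax} applies.
\end{itemize}
Therefore any two of the four matrices satisfy
\begin{equation}\label{m3}
\|P_jP_k^{-1}-I\|_z\le Cn^{-\kappa}.
\end{equation}

On $\D_1\setminus\frac12\D_1$ we compare them with \eqref{Pout}. We use \eqref{Psi}, \eqref{approx} and the identity
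\[
T^-(i/W_*)(W_*/W)^{\sigma_3/2}=(W_*/W)^{\sigma_3/2}T^-(i/W).
\]
The error is $O(1/|\xi|+n^{-\kappa})$, which gives \eqref{m2}. At a smooth junction $\varkappa=0$, the term $1/|\xi|$ is absent, and $\kappa$ is as large as we please.

\subsection{The final transformation}

Products of cutoffs in $|y|/d(x)$ and in the distances to the critical points give a locally Lipschitz partition of unity $\chi_j$, subordinate to the patches, with $|\nabla\chi_j|\le C/d$.

\begin{lem}\label{Lglue}
Let $R^j$ be bounded analytic rows in $V_j$, with $R^0(\infty)=0$. Let $\Delta(z)$ be the largest value of $\|R^j-R^k\|_z$ over the patches containing $z$. Then
\begin{equation}\label{glue}
\|R^j(z)\|_z\le\Delta(z)+C\int_{\mathbb C}\frac{\Delta(t)}{d(t)}\Bigl(1+\frac{\hat s(z)}{\hat s(t)}\Bigr)\frac{dA(t)}{|z-t|}.
\end{equation}
If $\Delta$ is at most $K$ times the matching errors found above, then $\|R^j(z)\|_z\le CKE_n(z)$.
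\end{lem}

\begin{proof}
Put $R=\sum\chi_jR^j$. In $V_k$ we have $\bar\partial R=\sum_j(R^j-R^k)\bar\partial\chi_j$. Since $R$ is bounded, the uncovered points are removable. The Cauchy-Pompeiu formula and the inequality $\|\cdot\|_z\le(1+\hat s(z)/\hat s(t))\|\cdot\|_t$ give \eqref{glue}.

By \eqref{m1}, \eqref{m2} and the estimate for $L$, the overlaps in $\Re t\ge0$ other than those in \eqref{m3} satisfy
\[
\frac{\Delta(t)}{d(t)}\le CK\sum_c\frac{\eps_cr_c^2}{(r_c+|t-c|)^3},
\]
where $c$ runs over the critical points at the right end. Also $\hat s(t)\ge\hat s(c)/C$ there, and
\[
\int\frac{r^2\,dA(t)}{(r+|t-c|)^3|z-t|}\le\frac{Cr}{r+|z-c|}.
\]
For the overlaps in \eqref{m3} we use
\[
\int_{r_0/2<|t-1|<r_1}\frac{dA(t)}{|t-1||z-t|}\le\frac{Cr_1\log n}{r_1+|z-1|},
\]
and absorb the logarithm by decreasing $\kappa$. The half-plane $\Re t\le0$ is symmetric.
\end{proof}

\section{Proof of the theorems}\label{S7}

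\begin{proof}[Proof of Theorem \ref{T1}]
The rows $R^j=YP_j^{-1}$ are analytic in $V_j$. They are bounded for fixed $n$, also at an endpoint of type P, where $W$ vanishes to infinite order. By \eqref{Yinf}, with $k=k_n/F_\infty$,
\begin{equation}\label{norm}
R^0_1\to R_\infty:=\tfrac12(k^{-1}+k),\qquad zR^0_2\to tR_\infty:=\tfrac12(k^{-1}-k)
\end{equation}
as $z\to\infty$. Hence $R_\infty=(1-t^2)^{-1/2}$, and $K=\sup\|R^j(z)\|_z$ is finite.

Since $R^k-R^j=R^j(P_jP_k^{-1}-I)$, Lemma \ref{Lglue} gives
\[
\|R^j-(R_\infty,0)\|_z\le CKE_n(z).
\]
As $E_n\to0$ uniformly, we get $K\le2R_\infty$. Letting $z\to\infty$ gives $t=O(E_n(\infty))$. Since $r_c\le C\hat s(c)^2$,
\[
E_n(\infty)^2\le C\sum\eps_cr_c\le CE_n(z).
\]
Thus $R_\infty=1+O(E_n(z))$, and $\|R^j-(1,0)\|_z\le CE_n(z)$.

Now take the first entry of $Y=R^jP_j$. The first column of $P_j$ is $Nv$, up to a factor $1+O(r_1^\omega)$ in a junction disk. This proves \eqref{main}. At an endpoint of type P the formula follows by continuity.
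\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $\omega$ so large that all matching errors, except those on the annuli about $\alpha$ and $\beta$, are negligible to the order considered. On these two annuli the complete Airy and Bessel expansions give
\[
\Bigl\|P_cP_j^{-1}-I-\sum_{i=1}^kJ_{c,i}\Bigr\|_z\le C\eps_c^{k+1}.
\]
Regard $R^{(i)}$ as a family of rows, equal to $R_c^{(i)}$ in $\D_\alpha$ and $\D_\beta$ and to the rational row in the other patches. By \eqref{rec}, Lemma \ref{Lglue} and induction, $\|R^{(i)}\|_z\le C\eps^{i-1}E_n$ for $i\ge1$.

The rows $R^j/R_\infty-\sum_{i\le k}R^{(i)}$ vanish at infinity. Let $K$ be the supremum of their norms. By \eqref{rec}, their differences on the two annuli are $O(\eps_c(K+\eps^k))$. Lemma \ref{Lglue} bounds them by $C(K+\eps^k)E_n$, and hence by $C\eps^kE_n$. In particular $t=t_k+O(\eps^kE_n(\infty))$, so that $R_\infty=(1-t_k^2)^{-1/2}+O(\eps^kE_n(\infty)^2)$. The theorem follows.
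\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The extension of $\varphi$ satisfies $|\nabla\varphi|\le C|y|^{\omega_1-1}$, and it is constant in the disks $|z-x_k|<d_k/6$. Let $\widetilde Y$ and $\widetilde m$ belong to $\varphi\,d\mu$. Then
\[
\widetilde m-\varphi m=\frac1{2\pi}\int\frac{\varphi(t)-\varphi(z)}{z-t}\,d\mu(t)
\]
is continuous off $\pm1$ and real on the axis. It is also bounded. Indeed, a node whose disk contains $z$ contributes nothing, the other nodes may be compared with $W\,dt$, and $\omega_1+\nu>0$.

Put
\[
\mathcal E=Ne^{u\sigma_3}N^{-1},\qquad \widetilde P_j=\mathcal EP_j\varphi^{-\sigma_3/2}.
\]
The function $u$ is imaginary on $(-1,1)$ and real on the rest of the axis, and it vanishes near the critical points. So $\mathcal E$ is real on the axis. Therefore $R^j=\widetilde Y\widetilde P_j^{-1}$ extends by reflection to a bounded function, continuous off $\pm1$.

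We use the norm defined by $\tilde s$, which is equivalent to the old one on the overlaps. Since $\mathcal E^{\pm1}$ are bounded in this norm, the matching errors keep their size. The only new term in \eqref{glue} comes from
\[
\bar\partial R^j=-R^j\mathcal E\bigl[\bar\partial u\;N\sigma_3N^{-1}-\tfrac12\bar\partial\log\varphi\;P_j\sigma_3P_j^{-1}\bigr]\mathcal E^{-1}.
\]

For $y\ge2r_*$ we have $\bar\partial u=\frac12\bar\partial\log\varphi$, and $P_j$ is $N(I+O(n^{-\kappa}))$ times a diagonal matrix. So the bracket is $O(n^{-\kappa}y^{\omega_1-1})$.

For $y\le2r_*$, fix $p$ with $\max(0,-\nu,-\check\nu)<p<\omega_1$. We claim that outside the disks about the nodes
\[
\|P_j\sigma_3P_j^{-1}\|_z\le Cy^{-p}\log n .
\]
Outside the cores $|\zeta|\le1$ of the disks $\D_c$, Section \ref{S6} represents $P_j$ as $N\cdot O(1)$ times a diagonal matrix, and $L^{\pm1}=O(\sqrt{\log n})$. In a core, the analytic prefactor is controlled by its values on $|\zeta|=1$. The special functions there, and also $m_1/\cW$ and $m_d/W$, are $O(|\Im\zeta|^{-p})$. This proves the claim.

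By Privalov's theorem, $\log(D_\varphi\sqrt\varphi)=O(|z\mp1|^\kappa)$, which bounds the term containing $\bar\partial\chi_n$. Altogether the bracket is $O(y^{\kappa-1}\log n)$ for $y\le2r_*$.

Finally, for bounded $t$ we have $\tilde s(z)\le\tilde s(t)+C(|z-t|^{1/2}+|z-t|)$, and hence
\[
\frac{1+\tilde s(z)/\tilde s(t)}{|z-t|}\le C\Bigl(\frac1{|z-t|}+\frac1{|\alpha-t|}+\frac1{|\beta-t|}\Bigr).
\]
So the new term in \eqref{glue} is $O(Kn^{-\kappa})$. Near infinity $\varphi=1$, and \eqref{norm} holds with $F_\infty D_\varphi(\infty)$ in place of $F_\infty$. The proof now ends as that of Theorem \ref{T1}.
\end{proof}

\section{Asymptotic quantities and comparison with known results}\label{S8}

\subsection{Leading coefficients and zeros}

From \eqref{norm}, the leading coefficient of $p_n$ is $(2\pi)^{-1/2}F_\infty(1+O(E_n(\infty)))$. Near a junction, the zeros behave as follows.

\begin{cor}
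Let $1$ be a junction. If $\nu_+=\nu_-$, then for large $n$ every subinterval of $(1-\delta/2,1+\delta/2)$ of length $C\ell$ contains a zero of $p_n$. If $\nu_+\ne\nu_-$, then for each $t\in(0,\frac12)$ and large $n$, the polynomial $p_n$ has at most one zero between $1+\varsigma ta_n$ and $1+\varsigma(1-t)a_n$.
\end{cor}

\begin{proof}
Suppose that $\nu_+=\nu_-$. By Theorem \ref{T1}, $p_n$ is a positive multiple of $\cos(\arg v_1-\pi/4)+o(1)$. By \eqref{Psi} and Lemma \ref{Lmrs}, $\arg v_1$ varies by more than $2\pi$ over any interval of length $C\ell$.

Suppose that $\nu_+\neq\nu_-$, and take $\theta_1<t/2$. In the lens of the gap, after continuation across the axis,
\[
2\sqrt{2\pi}\,\varrho\,s^{1/2}p_n/\Phi=\varrho^2+1+e^{-2i\Omega}(\varrho^2-1)+o(1).
\]
Pass to a subsequence on which $e^{-2i\Omega}$ converges. In the variable $(z-1)/a$, the limit has at most one zero on the gap, and that zero is simple. Hurwitz's theorem completes the proof.
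\end{proof}

For the measure \eqref{example} we have $\rho=1/p$, $c_0=1$, $\nu_-=A$ and $\nu_+=(q-1)/p-1$. So the band splits unless $q-1=p(A+1)$, and the gap has length of order $n^{-(2p+2)/(p+2)}\log n$. When $q-1<p(A+1)$, the gap lies inside the absolutely continuous support.

Theorem \ref{T1}(i) also has a main term at the nodes. For $x_k\ge\beta+r_\beta$ it gives
\begin{equation}\label{node}
p_n(x_k)=\frac{\sqrt{2\pi}}{w_kF'(x_k)\,s(x_k)^{1/2}}\bigl(1+O(E_n)\bigr).
\end{equation}
Solving $\lambda=-1+O(E_n)$ shows that $p_n$ has a zero at $x_k-\lambda_k(1+O(E_n))$.

\subsection{Comparison with \cite{WLXZ}}

For the polynomials \eqref{poll}, the formulas for the measure in \cite[Section 1]{WLXZ} can be written as
\[
\gamma=\frac b{\sqrt{z^2-1}},\qquad W(\cosh t)=4b\,e^{-2bt/\sinh t},\qquad W(\cos t)=\frac{4b\,e^{-2bt/\sin t}}{1-e^{-2\pi b/\sin t}}.
\]
So $1$ is a smooth junction and $-1$ has type P, both with $\rho=\frac12$ and $c_0=b/\sqrt2$. Formula \eqref{scales} gives $\delta_n=b/n$, in agreement with the MRS numbers $\mp1+b/n+O(n^{-2})$ of \cite{WLXZ}. Since $W(1)=4be^{-2b}$, the leading term in Theorem \ref{T1}(iv) is asymptotic to
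\[
\frac{e^b}{2\sqrt b}\Bigl(\frac{2\zeta}{z-\beta}\Bigr)^{1/4}\bigl(\sin(\pi\gamma)\Bi(\zeta)-\cos(\pi\gamma)\Ai(\zeta)\bigr),
\]
which agrees with the leading term in \cite[Theorem 1(iv)]{WLXZ}. The rational function $f_s$ in that theorem corresponds to our first correction $R^{(1)}$.

In this example $\eps\asymp n^{-1/2}$ and
\[
E_n(z)\le\frac C{\sqrt n+n\min(1,|z^2-1|)^{1/2}} .
\]
Hence Theorem \ref{T1} improves the error $O(n^{-1/2})$ of \cite{WLXZ} whenever $n|z^2-1|\to\infty$. With $k$ correction terms, Theorem \ref{T2} has error $O(n^{-(k+1)/2})$ in the whole plane and $O(n^{-1-k/2})$ away from $\pm1$. At the nodes to the right of $\D_\beta$, where the main term of \cite[Theorem 1(v)]{WLXZ} vanishes, \eqref{node} gives the size of $p_n$.

\end{document}
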